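\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Scattering by a slit: a Weyl law for the resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

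\begin{abstract}
We study the resonances of the Laplacian in the plane with a Dirichlet
condition on the segment $[-1,1]$. For scattering by obstacles, bounds of the
correct order are available for the number of resonances in a large disk. As far
as we know, an asymptotic formula for this number has been obtained only for
balls.

In this paper we prove such a formula for the slit. On every non-physical sheet
there are $\frac{\ell}{2\pi}r^2+o(r^2)$ resonances of modulus at most $r$, where
$\ell$ is the length of an explicit arc defined by complete elliptic integrals.
We also find the angular distribution of the resonances, and we locate all but
an arbitrarily small fraction of them up to an error $O(1/r)$.
\end{abstract}

\section{Introduction}

The eigenvalues of the Laplacian in a bounded domain obey the Weyl law. In the
exterior of a bounded obstacle the eigenvalues are replaced by resonances, the
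poles of the meromorphically continued resolvent. It is a long-standing problem
to find a counterpart of the Weyl law for them; see \cite{DZ,Zw17} for the
background. In dimension $d$ one expects the number of resonances of modulus at
most $r$ to grow like $r^d$. If $d$ is even, the resolvent lives on the Riemann
surface of the logarithm, and the question is asked sheet by sheet.

The order of growth is well studied. Upper bounds $O(r^d)$ are due to Melrose
\cite{Mel} for odd $d$ and to Vodev \cite{Vod1,Vod2} for even $d$. In even
dimensions, Christiansen \cite{Chr} proved a lower bound of the same order for
smooth obstacles. These bounds do not determine a leading coefficient.

Asymptotic formulas are much rarer. For balls and for certain radial potentials,
the problem splits into a sequence of one-dimensional problems indexed by the
angular momentum. This was used by Zworski \cite{Zw89} and Stefanov \cite{Ste} to
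obtain the leading coefficient in odd dimensions. Dinh and Vu \cite{DV} deduced
asymptotics for generic potentials. Other results describe the resonances close
to the real axis, such as the bands of Sj\"ostrand and Zworski \cite{SZ} for
convex obstacles, and the logarithmic strings that Hillairet and Wunsch \cite{HW}
obtained from diffraction between two cone points. These families have
$O(r^{d-1})$ members, so they do not contribute to the leading order. We are not
aware of any obstacle other than a ball for which the leading coefficient is
known to exist.

Here we solve the problem for a line segment in the plane, the strip or slit of
classical diffraction theory. The Helmholtz equation outside a segment separates
in elliptic coordinates \cite{MR}, but there is an essential difference with the
disk. The angular equation depends on the frequency, and for complex frequencies
it is not self-adjoint. Its eigenvalues are branched functions of the frequency,
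so one cannot follow the angular modes one at a time.

We therefore treat the frequency and the separation constant as two unknowns on
an equal footing. We show that a resonance occurs whenever two Wronskians of
Mathieu functions take prescribed integer values. This produces a
two-dimensional lattice of resonances, see Theorem~\ref{thm:location}. Next we
compute an upper bound for a Fredholm determinant along a single ray, where the
angular equation is self-adjoint. By Legendre's relation, the lattice uses up all
the growth allowed by this bound. A maximum principle then shows that the
remaining resonances are negligible. The outcome is the Weyl law in
Theorem~\ref{thm:weyl}.

\begin{remark}
Several ingredients have precedents. The reduction of each sheet to a determinant
on the physical sheet, and the role of the imaginary frequencies, are as in
Christiansen and Hislop \cite{CH}. Diffraction by a strip is related to the
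Painlev\'e~III equation \cite{Mye,AB}, whose poles are in turn related to the
Mathieu equation \cite{IN,Luk}. A pair of simultaneous quantization conditions
was used by Masoero \cite{Mas} to locate poles of a Painlev\'e~I transcendent.
Our proofs do not use Painlev\'e equations.
\end{remark}

\begin{remark}
The separation of variables is essential for our argument. The existence of a
Weyl law for general obstacles remains open.
\end{remark}

\section{Statement of results}

\subsection{Definition of the resonances}

Let $\Gamma=[-1,1]\times\{0\}$ and let $P=-\Delta$ in $\R^2\setminus\Gamma$,
with the Dirichlet condition on $\Gamma$. The resolvent $R(k)=(P-k^2)^{-1}$,
$0<\arg k<\pi$, continues meromorphically to the Riemann surface $\Lambda$ of
$\log k$, as a map from $L^2_{\rm comp}$ to $L^2_{\rm loc}$. Its poles are the
\emph{resonances}. The multiplicity of a resonance is the rank of
$\oint R(k)\,k\ud k$, taken along a small circle around it. Resonances are always
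counted with multiplicity.

We write the points of the sheet $\Lambda_m=\{m\pi<\arg k<(m+1)\pi\}$ as
\begin{equation}\label{kkappa}
k=e^{i\pi(m+1/2)}\kappa,\qquad |\arg\kappa|<\pi/2 .
\end{equation}
There are no resonances on the physical sheet $\Lambda_0$, and we will see that
there are none on the rays that separate the sheets. For
$-\pi/2\le\theta_1<\theta_2\le\pi/2$, let $N_m(r;\theta_1,\theta_2)$ be the number
of resonances \eqref{kkappa} with
\[
1\le|\kappa|\le r,\qquad \theta_1\le\arg\kappa\le\theta_2 .
\]
We put $N_m(r)=N_m(r;-\pi/2,\pi/2)$.

\subsection{Definition of the curve $\cC$}

For $b\in\C\setminus(1,\infty)$ define the complete elliptic integral
\begin{equation}\label{def:a}
a(b)=b\int_0^{\pi/2}\frac{\cos^2\varphi}{\sqrt{1-b\sin^2\varphi}}\ud\varphi ,
\end{equation}
with the principal square root. Thus $a(0)=0$ and $a(1)=1$. Let
\begin{equation}\label{def:C}
\cC=\Big\{b:\ \Im b>0,\ \ |b-\tfrac12|<\tfrac12,\ \
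\frac{a(b)}{a(1-b)}\in i(0,\infty)\Big\},
\end{equation}
and set $\theta(b)=-\arg a(1-b)$ for $b\in\cC$.

\begin{proposition}\label{prop:curve} (The curve $\cC$.)
For every $s>0$ there is exactly one $b(s)\in\cC$ with
$a(b(s))=is\,a(1-b(s))$. The map $s\mapsto b(s)$ is real analytic and traces an
arc of finite length $\ell$ from $0$ to $1$. The function $\theta$ takes values
in $(0,\pi/2)$, and it tends to $0$ and to $\pi/2$ at the two ends of the arc.
Moreover,
\begin{equation}\label{curve:ids}
|\mathrm d b|=\frac4\pi\,|a(1-b)|^2\ud s,\qquad
\int_{\cC}\sin2\theta(b)\,|\mathrm d b|=1,\qquad
\int_{\cC}\cos2\theta(b)\,|\mathrm d b|=0 .
\end{equation}
\end{proposition}

Proposition~\ref{prop:curve} is proved in Section~\ref{sec:curve}. Up to an
affine change of variable, $\cC$ is the upper half of the curve of marginal
stability of Seiberg and Witten \cite{SW}, see also \cite{AFS}. A rough numerical
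evaluation, which plays no role in the proofs, gives $\ell\approx1.45$.

Let $\nu$ be the even measure on $(-\pi/2,\pi/2)$ with $\nu(\{0\})=0$ whose
restriction to $(0,\pi/2)$ is the image of arc length on $\cC$ under $\theta$.
Its total mass is $2\ell$. Since $\theta$ is analytic and not constant, $\nu$ has
no atoms. It gives positive mass to every interval.

\subsection{The Weyl law}

The following is our main theorem.

\begin{theorem}\label{thm:weyl} (Weyl law for the slit.)
Fix an integer $m\neq0$. As $r\to\infty$,
\begin{equation}\label{weyl}
N_m(r)=\frac{\ell}{2\pi}\,r^2+o(r^2).
\end{equation}
More generally, for $-\pi/2\le\theta_1<\theta_2\le\pi/2$,
\begin{equation}\label{weyl:sector}
N_m(r;\theta_1,\theta_2)=\frac{\nu([\theta_1,\theta_2])}{4\pi}\,r^2+o(r^2).
\end{equation}
\end{theorem}

Theorem~\ref{thm:weyl} is proved in Section~\ref{sec:weyl}. Note that the limits
do not depend on the sheet. By scaling, the coefficient in \eqref{weyl} for a
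slit of length $L$ is $\ell L^2/(8\pi)$.

\subsection{Location of the resonances}

Extend $b(s)$ holomorphically to a neighborhood of $(0,\infty)$. For
$w=(w_1,w_2)\in\C^2$ with $w_1/(iw_2)$ in this neighborhood, put
\begin{equation}\label{def:kappaw}
b[w]=b\Big(\frac{w_1}{iw_2}\Big),\qquad \kappa[w]=\frac{w_2}{a(1-b[w])} .
\end{equation}
This solves the equations $\kappa a(b)=w_1$, $\kappa a(1-b)=w_2$. For integers
$m\neq0$ and $j,l\ge1$ define
\begin{equation}\label{def:lattice}
w^{m}_{j,l}=\Big(\frac{i\pi}{2}\big(j+\tfrac12\big)-\frac12\log|2m|,\ \
\pi\big(l+\tfrac14\sgn m\big)-\frac i2\log|2m+1|\Big).
\end{equation}

\begin{theorem}\label{thm:location} (Lattice of resonances.)
Fix $m\ne0$ and $\delta\in(0,1)$. For each pair $(j,l)$ with
$\delta\le j/l\le1/\delta$ and $l$ large enough, there are two resonances
\eqref{kkappa} on $\Lambda_m$ with
\begin{equation}\label{location}
\kappa=\kappa[w^m_{j,l}]+O(1/l)\qquad\text{and}\qquad
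\kappa=\overline{\kappa[w^{-m}_{j,l}]}+O(1/l),
\end{equation}
respectively. Each resonance is used at most as often as its multiplicity.
\end{theorem}

Theorem~\ref{thm:location} is proved in Section~\ref{sec:location}. The lattice
points are counted in Section~\ref{sec:density}. Comparing that count with
\eqref{weyl} gives

\begin{corollary}
For every $m\neq0$ and $\epsilon>0$ there is $\delta>0$ such that, for large $r$,
all but at most $\epsilon r^2$ of the resonances counted by $N_m(r)$ are given by
\eqref{location}.
\end{corollary}

\subsection{A Fredholm determinant for the resonances}

Let $\cH$ be the space of distributions in $H^{-1/2}(\R)$ supported in $[-1,1]$.
Its dual is $H^{1/2}(-1,1)$. Let $\bS(\kappa)$ and $\bJ(\kappa)$ be the operators
from $\cH$ to $H^{1/2}(-1,1)$ with the kernels
\[
K_0(\kappa|x-y|)\qquad\text{and}\qquad i\pi I_0(\kappa(x-y)),
\]
where $K_0$ and $I_0$ are the modified Bessel functions. Both operators are
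holomorphic in $\log\kappa$, and $\bJ$ is of trace class since its kernel is
entire. The identity $K_0(e^{i\pi m}z)=K_0(z)-i\pi mI_0(z)$ gives
\begin{equation}\label{sheets}
\bS(e^{i\pi m}\kappa)=\bS(\kappa)-m\bJ(\kappa).
\end{equation}
We will show that $\bS(\kappa)$ is invertible for $\Re\kappa\ge0$, $\kappa\neq0$.
Hence
\begin{equation}\label{def:D}
D_m(\kappa)=\det\big(1-m\,\bS(\kappa)^{-1}\bJ(\kappa)\big)
\end{equation}
is holomorphic in a neighborhood of that set. Complex conjugation of the kernels
shows that
\begin{equation}\label{D:symm}
D_m(\overline\kappa)=\overline{D_{-m}(\kappa)} .
\end{equation}
From now on $m\ne0$ is fixed, and the constants $C$ may depend on $m$.

\begin{proposition}\label{prop:det} (Zeros and bounds.)
\begin{itemize}
\item[(a)] The resonances in the closure of $\Lambda_m$ correspond by
\eqref{kkappa} to the zeros of $D_m$, with the same multiplicities.
\item[(b)] For $\Re\kappa\ge0$ and $|\kappa|\ge2$ we have
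$\log|D_m(\kappa)|\le C\big((\Re\kappa)^2+|\kappa|\big)$.
\item[(c)] $D_m$ has no zeros on the imaginary axis. On each of the two imaginary
half-axes it has a continuous logarithm with $|\log D_m(\kappa)|\le C|\kappa|$
for $|\kappa|\ge2$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:growth} (Growth on the positive axis.)
As $\kappa\to+\infty$,
\[
\log|D_m(\kappa)|\le\tfrac12\kappa^2+o(\kappa^2).
\]
\end{proposition}

\subsection{Outline of the paper}

Section~\ref{sec:curve} deals with the curve $\cC$. In Section~\ref{sec:det} we
prove Proposition~\ref{prop:det} by Fourier analysis of $\bS$ and $\bJ$. The
Mathieu equation enters in Section~\ref{sec:mathieu}, where we prove
Theorem~\ref{thm:location} and Proposition~\ref{prop:growth}. These results are
combined in Section~\ref{sec:weyl} to obtain Theorem~\ref{thm:weyl}.

\section{Proof of Proposition~\ref{prop:curve}}\label{sec:curve}

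Let $K(b)$ and $E(b)$ be the complete elliptic integrals with parameter $b$. Then
$a=E-(1-b)K$ and $a'=K/2$. Legendre's relation therefore reads
\begin{equation}\label{legendre}
a'(b)\,a(1-b)+a(b)\,a'(1-b)=\frac\pi4 .
\end{equation}
For later use we record that
\begin{equation}\label{a:cosh}
a(b)=\int_0^\infty\Big(\cosh t-\sqrt{\cosh^2t-b}\Big)\ud t .
\end{equation}
Indeed, both sides vanish at $b=0$, and the substitution $\cosh t=1/\sin\varphi$
shows that the derivative of the right-hand side is $K/2$.

For $\Im b>0$ the integral in \eqref{def:a} has argument in $(0,\pi/2)$. Hence
\begin{equation}\label{args}
0<\arg a(b)-\arg b<\frac\pi2,\qquad 0<\arg(1-b)-\arg a(1-b)<\frac\pi2 .
\end{equation}
Let $\Omega$ be the open half-disk in \eqref{def:C} and let
$f(b)=\log a(b)-\log a(1-b)$. The angle $\arg b-\arg(1-b)$ lies in $(0,\pi/2)$ on
$\Omega$ and equals $\pi/2$ on the semicircle. By \eqref{args}, we have
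$0<\Im f<3\pi/2$ on $\Omega$ and $\Im f>\pi/2$ on the open semicircle, while
$\Im f=0$ on $(0,1)$. So $\cC$ is the level set $\{\Im f=\pi/2\}$ in $\Omega$. It
is not empty, and it can approach $\partial\Omega$ only at $0$ and $1$.

By \eqref{legendre}, $f'(b)=\pi/(4a(b)a(1-b))\neq0$. Thus each component of $\cC$
is an analytic curve on which $\Re f$ is strictly monotone. Since
$\Re f\to-\infty$ at $0$ and $\Re f\to+\infty$ at $1$, each component runs from
$0$ to $1$, and $s=e^{\Re f}$ maps it bijectively onto $(0,\infty)$. Two
components would enclose a domain on which the bounded harmonic function $\Im f$
is constant, by the maximum principle. So there is only one.

On $\cC$ the positive numbers $\arg a(b)$ and $\theta(b)$ add up to $\pi/2$. This
gives $0<\theta<\pi/2$, and the limits of $\theta$ follow from $a(1)=1$.
Differentiating $a(b)/a(1-b)=is$ and using \eqref{legendre}, we get
\[
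\mathrm d b=\frac{4i}{\pi}\,a(1-b)^2\ud s=i\,e^{-2i\theta(b)}\,|\mathrm d b| .
\]
This proves the first identity in \eqref{curve:ids}. The length is finite because
$a$ is bounded on $\Omega$ and $|a(1-b)|=|a(b)|/s$. The other two identities are
the real and imaginary parts of $\int_\cC\mathrm d b=1$. \qed

\section{Proof of Proposition~\ref{prop:det}}\label{sec:det}

\subsection{Fourier representation}

Write $\kappa=p+iq\ne0$ with $p\ge0$, and let
$\widehat\phi(t)=\int e^{-itx}\phi(x)\ud x$. The standard integral
representations of $K_0$ and $I_0$ give, for $\phi,\chi\in\cH$,
\begin{equation}\label{forms}
\langle\bS\phi,\chi\rangle=\frac12\int_{\R}
\frac{\widehat\phi(t)\overline{\widehat\chi(t)}}{\sqrt{t^2+\kappa^2}}\ud t,
\qquad
\langle\bJ\phi,\chi\rangle=\int_{-i\kappa}^{i\kappa}
\frac{\widehat\phi(t)\overline{\widehat\chi(\overline t)}}{\sqrt{t^2+\kappa^2}}\ud t .
\end{equation}
The square root is the principal one, and for $p=0$ we take its limit as
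$p\downarrow0$. We give $\cH$ the equivalent norm
\[
\|\phi\|_\kappa^2=\frac12\int_\R|\widehat\phi(t)|^2\,|t^2+\kappa^2|^{-1/2}\ud t,
\]
and we regard the forms \eqref{forms} as operators on this Hilbert space. This
does not change $\bS^{-1}\bJ$.

For fixed $\kappa$ and real $t$, the values of $(t^2+\kappa^2)^{-1/2}$ lie in one
closed quadrant. So for one choice of sign,
$\Re\big(e^{\pm i\pi/4}\langle\bS\phi,\phi\rangle\big)\ge2^{-1/2}\|\phi\|_\kappa^2$.
Hence $\bS$ is invertible and
\begin{equation}\label{Sinv}
\|\bS^{-1}\|\le\sqrt2 .
\end{equation}

\subsection{Proof of part (a)}

Let $R_0(k)$ be the free resolvent, with kernel
$\frac1{2\pi}K_0(-ik|\mathbf x-\mathbf y|)$, and let $\gamma$ be the trace map on
$\Gamma$. The single layer potential $L(k)=R_0(k)\gamma^{T}$ is holomorphic on
$\Lambda$. It is injective, because $(-\Delta-k^2)L(k)\phi=\gamma^T\phi$. For
$k\in\Lambda_0$ we have
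\[
R(k)=R_0(k)-2\pi\,L(k)\,\bS(-ik)^{-1}L(k)^{T},
\]
since the right-hand side solves the equation off $\Gamma$ and has zero trace on
$\Gamma$. By \eqref{sheets} and analytic Fredholm theory, the formula continues
to $\Lambda$.

To compare multiplicities, consider a meromorphic family $A(k)$ whose principal
part $\sum_{j\ge1}A_j(k-k_0)^{-j}$ has finite rank coefficients. Call the rank of
the block Hankel matrix $(A_{i+j-1})$ its \emph{degree}. This is also the
dimension of the space of principal parts of $A(k)g(k)$, with $g$ holomorphic.
The second description shows that the degree is unchanged if we multiply on the
left by an injective holomorphic family, and the first shows that it is unchanged
by transposition. Hence $R(k)$ and $\bS(-ik)^{-1}$ have the same degree.

In the variable $k^2$, the singular Laurent coefficients of $R$ are obtained from
the residue by applying powers of $P-k_0^2$, on either side; compare
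\cite[Sec.~4.2]{DZ}. So the degree of $R$ is the multiplicity of the resonance.
By the factorization theorem of Gohberg and Sigal \cite{GS},
\cite[App.~C]{DZ}, the degree of $(1-m\bS^{-1}\bJ)^{-1}$ is the order of the zero
of its determinant. In view of \eqref{sheets}, this proves (a).

\subsection{Proof of part (b)}

Let $r=|\kappa|\ge2$. We deform the path in the second integral of \eqref{forms}
to the broken line
\[
q-ip\ \longrightarrow\ q\ \longrightarrow\ -q\ \longrightarrow\ -q+ip .
\]
No cut is crossed, since the cuts lie in $|\Im t|\ge p$. Accordingly
$\bJ=\bJ_-+\bJ_0+\bJ_+$, where $\bJ_0$ comes from the real segment. On each of the
three segments,
\begin{equation}\label{weight}
\int|t^2+\kappa^2|^{-1/2}\,|\mathrm d t|\le\pi .
\end{equation}
On the real segment this follows from $|t^2+\kappa^2|\ge q^2-t^2$. On the vertical
ones it follows from $|t^2+\kappa^2|\ge r(p-|\Im t|)$. We write $s_n$ for singular
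values.

\begin{lemma}\label{lem:sv}
We have $\|\bJ_0\|\le2$, and for $n\ge0$,
\[
s_{n+1}(\bJ_0)\le Cr^3e^{8r}2^{-n},\qquad
s_{n+1}(\bJ_\pm)\le Cr^3e^{8p}2^{-n}.
\]
In particular, the trace norm of $\bJ_0$ is at most $Cr$.
\end{lemma}

\begin{proof}
The norm bound is immediate from the definition of $\|\cdot\|_\kappa$. Next, since
$|t^2+\kappa^2|\le t^2+r^2$, we have
$\|\phi\|_{H^{-1/2}}\le Cr^{1/2}\|\phi\|_\kappa$. For real $t_0$ with $|t_0|\le r$
it follows that
\[
|\widehat\phi^{(j)}(t_0)|\le
C\|\phi\|_{H^{-1/2}}\|x^je^{-it_0x}\|_{H^1(-1,1)}
\le Cr^{3/2}(j+1)\|\phi\|_\kappa .
\]
So for $|t-t_0|\le\rho$, the terms of order at least $n$ in the Taylor series of
$\widehat\phi(t)$ at $t_0$ contribute at most
\[
Cr^{3/2}\,2^{-n}\sum_{j\ge0}\frac{(j+1)(2\rho)^j}{j!}\,\|\phi\|_\kappa
\le Cr^{3/2}e^{4\rho}2^{-n}\|\phi\|_\kappa .
\]
The case $n=0$ also bounds $\widehat\chi(\overline t)$. Replacing $\widehat\phi$
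by its first $n$ Taylor terms gives an operator of rank at most $n$. By
\eqref{weight}, the error has norm at most $Cr^3e^{8\rho}2^{-n}$. We take
$(t_0,\rho)=(0,r)$ for $\bJ_0$ and $(t_0,\rho)=(\mp q,p)$ for $\bJ_\pm$.
\end{proof}

We have $s_{3n+1}(\bJ)\le s_{n+1}(\bJ_-)+s_{n+1}(\bJ_0)+s_{n+1}(\bJ_+)$. Weyl's
inequality, \eqref{Sinv} and Lemma~\ref{lem:sv} now give
\[
\log|D_m(\kappa)|\le\sum_{n\ge1}\log\big(1+\sqrt2\,|m|\,s_n(\bJ)\big)
\le Cr+C(p+\log r)^2 .
\]
This proves (b).

\subsection{Proof of part (c)}

Let $\kappa=iq$ and $\varepsilon=\sgn q$. Define the operator $\bB$ by
\[
\langle\bB\phi,\chi\rangle=\frac12\int_{|t|<|q|}
\frac{\widehat\phi(t)\overline{\widehat\chi(t)}}{\sqrt{q^2-t^2}}\ud t .
\]
Then $\bJ=2i\bB$ and $\bS=1-\bB-i\varepsilon\bB$. The eigenvalues $\beta_n$ of
$\bB$ lie in $[0,1)$, because a nonzero entire function $\widehat\phi$ cannot
vanish on $|t|>|q|$. For real $\lambda$,
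\begin{equation}\label{imag}
\det(1-\lambda\bS^{-1}\bJ)=\prod_n
\frac{1-\beta_n-i(\varepsilon+2\lambda)\beta_n}{1-\beta_n-i\varepsilon\beta_n}.
\end{equation}
All numerators and denominators lie in the open right half-plane, so
\eqref{imag} does not vanish. For each sign of $q$, it therefore has a logarithm
that is continuous in $(q,\lambda)$ and vanishes at $\lambda=0$. This logarithm is
obtained by taking principal logarithms of the numerators and denominators.

For $\lambda=m$ we have $|\varepsilon+2m|\ge1$, so the numerators and denominators
have modulus at least $2^{-1/2}$. Hence the $n$th term of the logarithm is
$O(\beta_n)$. By Lemma~\ref{lem:sv}, $\tr\bB\le C|q|$ for $|q|\geq2$. This proves
(c). \qed

\section{Proofs of Theorem~\ref{thm:location} and
Proposition~\ref{prop:growth}}\label{sec:mathieu}

\subsection{Recessive solutions and their Wronskians}

In the elliptic coordinates $x+iy=\cosh(\xi+i\eta)$, the slit is $\xi=0$. A product
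$F_1(\xi)F_2(i\eta)$ solves $\Delta U=\kappa^2U$ if $F_1$ and $F_2$ both solve the
Mathieu equation
\begin{equation}\label{mathieu}
F''(\xi)=\kappa^2(\cosh^2\xi-b)\,F(\xi).
\end{equation}
Let $\Re\kappa>0$. In the variable $Z=\kappa e^\xi/2$, the equation has an
irregular singularity of rank one at infinity. By \cite[Ch.~7, \S2]{Olv}, there is
a unique solution $\psi(\xi)=\psi(\xi;\kappa,b)$ with
\[
\psi\sim Z^{-1/2}e^{-Z},\qquad Z\to\infty,\quad |\arg Z|\le\tfrac{3\pi}{2}-\epsilon .
\]
It is entire in $\xi$ and holomorphic in $(\kappa,b)$. Put
\[
\psi_n(\xi)=\psi(\xi+i\pi n),\qquad \psi^-(\xi)=\psi(-\xi).
\]
These functions also solve \eqref{mathieu}. Write $W(f,g)=fg'-f'g$. Since
$\psi_1\sim-iZ^{-1/2}e^{Z}$ for $Z\to+\infty$, we have $W(\psi_n,\psi_{n+1})=-2i$
for all $n$. Let $T$ be the trace of the shift $\xi\mapsto\xi+i\pi$ on the space of
solutions. This shift has determinant one, so
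\begin{equation}\label{recurrence}
\psi_{n+1}+\psi_{n-1}=T\psi_n .
\end{equation}
If $T=2\sigma$ with $\sigma=\pm1$, then $g=\psi_1-\sigma\psi_0\neq0$ satisfies
\begin{equation}\label{floquet}
g(\xi+i\pi)=\sigma g(\xi),\qquad \psi_n=\sigma^n(\psi+n\sigma g).
\end{equation}

The two Wronskians that we need are
\begin{equation}\label{def:XY}
X=\frac{W(\psi^-,\psi_0)}{-2i}=i\,\psi(0)\psi'(0),\qquad
Y=\frac{W(\psi^-,\psi_{-1})}{-2i}
=i\,\psi(-\tfrac{i\pi}2)\psi'(-\tfrac{i\pi}2).
\end{equation}
We evaluated them at $\xi=0$ and $\xi=i\pi/2$, respectively. By definition,
\begin{equation}\label{psiminus}
\psi^-=X\psi_{-1}-Y\psi_0 .
\end{equation}
Shifting by $-i\pi$ gives $\psi_1(-\xi)=X\psi_{-2}(\xi)-Y\psi_{-1}(\xi)$. The
Wronskian of $\psi_0(-\xi)$ and $\psi_1(-\xi)$ is $2i$. Computing it from these two
expansions and \eqref{recurrence}, we find the well-known monodromy relation
\begin{equation}\label{cubic}
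X^2+Y^2-TXY=1 .
\end{equation}

\begin{lemma}\label{lem:integers}
Suppose that $X=2m\sigma$ and $Y=2m+1$, with $\sigma=\pm1$. Then $T=2\sigma$, the
function $g$ in \eqref{floquet} is even, and $\psi_m(0)=0$.
\end{lemma}

\begin{proof}
Since $m\ne0$, \eqref{cubic} gives $T=2\sigma$. By \eqref{floquet} and
\eqref{psiminus},
\[
\psi(\xi)+\psi(-\xi)=-2m\sigma g(\xi).
\]
So $g$ is even. At $\xi=0$ we get $\psi(0)+m\sigma g(0)=0$, which is
$\psi_m(0)=0$.
\end{proof}

\subsection{Action of the single layer operator}

The next lemma is a version of a classical integral relation for Mathieu
functions. We need it on all sheets.

\begin{lemma}\label{lem:layer}
Let $\Re\kappa>0$, and let $g\ne0$ be an even solution of \eqref{mathieu} with
$g(\xi+i\pi)=\sigma g(\xi)$, $\sigma=\pm1$. Put $G(\eta)=g(i\eta)$ and
$\phi(\cos\eta)=G(\eta)/\sin\eta$ for $0<\eta<\pi$. Then $\phi\in\cH$,
$\psi'(0)\neq0$, and for every integer $n$,
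\begin{equation}\label{layer}
\big[(\bS-n\bJ)\phi\big](\cos\eta)=-\pi\,\frac{\sigma^n\psi_n(0)}{\psi'(0)}\,G(\eta).
\end{equation}
\end{lemma}

\begin{proof}
We have $\phi\in L^{3/2}(-1,1)\subset\cH$. The function $U=\psi(\xi)G(\eta)$ decays
exponentially at infinity. It is continuous across $\Gamma$, because $G$ is even,
and it belongs to $H^1(\R^2)$ by the conformal invariance of the Dirichlet
integral. Integration by parts in $(\xi,\eta)$ gives
\[
(\kappa^2-\Delta)U=-2\psi'(0)\,\gamma^T\phi .
\]
Since $U\ne0$, we have $\psi'(0)\ne0$. Inverting $\kappa^2-\Delta$ yields
\begin{equation}\label{potential}
\int_0^\pi K_0\big(\kappa\rho(\xi,\eta,\eta')\big)G(\eta')\ud\eta'
=-\frac{\pi}{\psi'(0)}\,\psi(\xi)G(\eta),\qquad\xi>0,
\end{equation}
where $\rho=|\cosh(\xi+i\eta)-\cos\eta'|$. We can write
\[
\log\rho=\xi-\log2+\frac12\sum_{\pm,\pm}\log\big(1-e^{-\xi\pm i\eta\pm i\eta'}\big),
\]
with the sum over all four choices of signs. This is holomorphic in $\Re\xi>0$, so
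\eqref{potential} continues to that half-plane. The same formula shows that
\[
\rho(\xi+i\pi n,\eta-\pi n,\eta')=e^{i\pi n}\rho(\xi,\eta,\eta')
\]
on the Riemann surface of the logarithm. Replace $(\xi,\eta)$ by
$(\xi+i\pi n,\eta-\pi n)$ in \eqref{potential} and let $\xi\downarrow0$. The
singularity of the integrand is only logarithmic, so we may pass to the limit. By
\eqref{sheets} the result is \eqref{layer}.
\end{proof}

\subsection{Asymptotics of the Wronskians}

\begin{lemma}\label{lem:wkb}
As $\kappa\to\infty$ with $0<\arg\kappa<\pi/2$,
\begin{equation}\label{wkb}
X=-i\,e^{-2\kappa a(b)}\big(1+O(1/\kappa)\big),\qquad
Y=-i\,e^{2i\kappa a(1-b)}\big(1+O(1/\kappa)\big),
\end{equation}
uniformly for $b$ in compact subsets of $\Im b>0$. The formula for $X$ also holds
as $\kappa\to+\infty$, uniformly for real $b\le1-\delta$, for any $\delta>0$.
\end{lemma}

\begin{proof}
For $\xi\ge0$ put $Q=\cosh^2\xi-b$. In both cases $\arg\sqrt Q\in(-\pi/2,0]$ and
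$\arg\kappa\in[0,\pi/2)$, so $\Re(\kappa\sqrt Q)>0$. Moreover
$|Q'|+|Q''|\le C|Q|$ and $|Q|\ge e^{2\xi}/C$. Hence
\[
V=\int_0^\infty\big|Q^{-1/4}(Q^{-1/4})''\big|\ud\xi
\]
is bounded, uniformly in $b$.

The Liouville--Green theorem \cite[Ch.~6, \S11]{Olv} applies on a path along which
$\Re\big(\kappa\int\sqrt Q\big)$ is monotone. It states that the recessive solution
is a multiple of $Q^{-1/4}\exp(-\kappa\int\sqrt Q)$, with a relative error
$O(V/\kappa)$ that tends to zero at infinity, and it gives the corresponding
estimate for the derivative. With our normalization this means that, for $\xi\ge0$,
\[
\psi(\xi)=(\kappa\sqrt Q)^{-1/2}
\exp\Big(-\frac{\kappa e^\xi}2+\kappa\int_\xi^\infty
\Big(\sqrt{Q(t)}-\frac{e^t}2\Big)\ud t\Big)\big(1+O(1/\kappa)\big)
\]
and $\psi'=-\kappa\sqrt Q\,\psi\,(1+O(1/\kappa))$. By \eqref{a:cosh}, the exponent
at $\xi=0$ equals $-\kappa a(b)$. Together with \eqref{def:XY}, this proves the
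formula for $X$.

The same proof works if $-\pi/2<\arg\kappa<0$ and $\Im b<0$. By the uniqueness of
$\psi$ we have $\psi(\xi-i\pi/2;\kappa,b)=\psi(\xi;-i\kappa,1-b)$. Hence
$Y(\kappa,b)=X(-i\kappa,1-b)$, and the formula for $Y$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:location}}\label{sec:location}

Let $w^0=w^m_{j,l}$, and let $w$ range over the closed unit ball around $w^0$. Then
$w_1/(iw_2)=j/(2l)+O(1/l)$. By Proposition~\ref{prop:curve}, for large $l$ the point
$b[w]$ stays in a compact subset of the upper half-plane, $\arg\kappa[w]$ stays in
a compact subset of $(0,\pi/2)$, and $|\kappa[w]|\asymp l$. So
Lemma~\ref{lem:wkb} applies at $(\kappa[w],b[w])$ and gives
\[
X=-i\,e^{-2w_1+e_1(w)},\qquad Y=-i\,e^{2iw_2+e_2(w)},
\]
with continuous functions $e_1,e_2=O(1/l)$. By Brouwer's theorem there is a point
$w=w^0+O(1/l)$ with
\[
w_1=w_1^0+\tfrac12e_1(w),\qquad w_2=w_2^0+\tfrac i2e_2(w).
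\]
At this point, \eqref{def:lattice} gives
\[
X=-i\,e^{-2w_1^0}=(-1)^{j+1}|2m|,\qquad Y=-i\,e^{2iw^0_2}=2m+1 .
\]
Lemmas~\ref{lem:integers} and \ref{lem:layer} now provide $\phi\ne0$ with
$(\bS-m\bJ)\phi=0$. Thus $D_m(\kappa[w])=0$, and $\kappa[w]$ is a resonance by
Proposition~\ref{prop:det}(a). The function $\kappa[\,\cdot\,]$ is homogeneous of
degree one, so its gradient is bounded in the region considered. Hence
$\kappa[w]=\kappa[w^0]+O(1/l)$.

Different pairs $(j,l)$ give different points $w$, and therefore different pairs
$(\kappa,b)$. If several of them share the same $\kappa$, then the corresponding
functions $g$ belong to different eigenvalues of \eqref{mathieu}, so they are
linearly independent. The order of the zero of $D_m$ is at least the dimension of
the kernel of $\bS-m\bJ$. This proves the statement about multiplicities.

The second family in \eqref{location} is obtained from the first one, with $-m$ in
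place of $m$, by \eqref{D:symm}. The two families lie in different quadrants. \qed

\subsection{Proof of Proposition~\ref{prop:growth}}

Let $\kappa\ge2$ and consider the self-adjoint Neumann problem
\[
-G''=\kappa^2(\cos^2\eta-b)\,G\quad\text{on }(0,\pi),\qquad G'(0)=G'(\pi)=0 .
\]
It has simple eigenvalues $1>b_0>b_1>\cdots$, with an orthogonal basis of real
eigenfunctions $G_n$. Each $G_n$ is even. By the symmetry $\eta\mapsto\pi-\eta$, it
satisfies $G_n(\eta+\pi)=\sigma_nG_n(\eta)$ with $\sigma_n=\pm1$. So
Lemma~\ref{lem:layer} applies to the densities $\phi_n=G_n/\sin\eta$.

By \eqref{layer}, the $\phi_n$ are orthogonal in $\|\cdot\|_\kappa$, and
$\psi(0)\ne0$ since $\bS$ is injective. They are also complete in $\cH$. Indeed, if
$f\in H^{1/2}(-1,1)$ annihilates them, then $f(\cos\eta)\in L^2(0,\pi)$ is
orthogonal to all $G_n$, and so $f=0$.

At $b=b_n$ we have $T=2\sigma_n$. The shift by $i\pi$ is not a scalar, because
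$\psi_0$ and $\psi_1$ are independent. Hence the function $g$ in \eqref{floquet} is
a multiple of $G_n(-i\xi)$, and so it is even. Therefore
$-2i=W(\psi,g)=-\psi'(0)g(0)$. From \eqref{floquet} and \eqref{def:XY} we get
\[
\frac{\sigma_n^m\psi_m(0)}{\psi(0)}=1+m\sigma_n\frac{g(0)}{\psi(0)}
=1-m\lambda_n,\qquad \lambda_n=\frac{2\sigma_n}{X(\kappa,b_n)} .
\]
By \eqref{layer}, this means that $\bS^{-1}\bJ\phi_n=\lambda_n\phi_n$. Thus
$D_m(\kappa)=\prod_n(1-m\lambda_n)$, and the $|\lambda_n|$ are the singular values
of $\bS^{-1}\bJ$. Lemma~\ref{lem:sv} gives $|\lambda_n|\le e^{C\kappa}$ and
$\sum_n\min(1,|\lambda_n|)\le C\kappa$. In particular at most $C\kappa$ of the
$|\lambda_n|$ exceed one, and
\[
\log|D_m(\kappa)|\le\sum_n\log^+|\lambda_n|+C\kappa .
\]

Let $M(b)$ be the number of $b_n>b$. For $0\le b<1$, the semiclassical Weyl formula
for the Neumann problem gives
\begin{equation}\label{M}
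\frac{M(b)}\kappa\to\frac1\pi\int_0^\pi\sqrt{(\cos^2\eta-b)_+}\ud\eta
=\frac2\pi\,a(1-b).
\end{equation}
The last equality follows from the substitution $\sin\eta=\sqrt{1-b}\,\sin\varphi$.

Fix $\delta>0$. For $b_n\le1-\delta$ and large $\kappa$, Lemma~\ref{lem:wkb} gives
$\log|\lambda_n|\le2\kappa a(b_n)+C$. Since $a\le0$ on $(-\infty,0]$ and
$\sum_na(b_n)_+=\int_0^1M(b)a'(b)\ud b$, we obtain
\[
\log|D_m(\kappa)|\le2\kappa\int_0^1M(b)\,a'(b)\ud b+C\kappa M(1-\delta)+O(\kappa),
\]
with $C$ independent of $\delta$. We divide by $\kappa^2$, apply \eqref{M} with
dominated convergence, and then let $\delta\to0$. This yields
\[
\limsup_{\kappa\to+\infty}\frac{\log|D_m(\kappa)|}{\kappa^2}
\le\frac4\pi\int_0^1a'(b)\,a(1-b)\ud b .
\]
By \eqref{legendre} and the symmetry $b\mapsto1-b$, the integral equals $\pi/8$.
\qed

\section{Proof of Theorem~\ref{thm:weyl}}\label{sec:weyl}

For $t>0$ and $z\in\C^*=\C\setminus\{0\}$ define
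\[
u_t(z)=\begin{cases}t^{-2}\log|D_m(tz)|,&\Re z\ge0,\\0,&\Re z<0,\end{cases}
\qquad
\mu_t=t^{-2}\sum_{D_m(\kappa)=0,\ \Re\kappa>0}\delta_{\kappa/t},
\]
where the zeros are repeated according to multiplicity. We will show that, as
$t\to\infty$, the measures $\mu_t$ converge vaguely on $\C^*$ to
\begin{equation}\label{mu0}
\mu_*=\frac1{2\pi}\,R\ud R\ud\nu(\theta),\qquad z=Re^{i\theta}.
\end{equation}

\subsection{Compactness}

Let $f\in C_c^\infty(\C^*)$ and write $z=x+iy$. We apply Green's formula in the
right half-plane. On the imaginary axis we use the Cauchy--Riemann equation
$\partial_x\log|D_m|=\partial_y\arg D_m$ and integrate by parts. This gives
\[
\int u_t\,\Delta f=2\pi\int f\ud\mu_t
-t^{-2}\int_\R\Big(\log|D_m(ity)|\,\partial_xf+\arg D_m(ity)\,\partial_yf\Big)\ud y .
\]
By Proposition~\ref{prop:det}(b) and (c),
\begin{equation}\label{green}
\int u_t\,\Delta f=2\pi\int f\ud\mu_t+O(1/t),\qquad
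u_t(z)\le C(\Re z)_+^2+C|z|/t ,
\end{equation}
where the inequality holds for $t|z|\ge2$.

Given a compact set in $\C^*$, choose $\chi\in C_c^\infty(\R)$ and $A>0$ such that
$\chi\ge0$, $\chi(\log|z|)>0$ on that set, and $\chi''\ge-(A^2-1)\chi$. A dilate of
$\exp(-1/(1-x^2))$ will do. Take $f\in C_c^\infty(\C^*)$ equal to
$\chi(\log|z|)e^{A\arg z}$ for $\Re z\ge0$. In this half-plane
$|z|^2\Delta f\ge f\ge0$. With $u_t^\pm$ the positive and negative parts of $u_t$,
\eqref{green} gives
\[
2\pi\int f\ud\mu_t+\int u_t^-\,\Delta f=\int u_t^+\,\Delta f+O(1/t)=O(1).
\]
So for large $t$, the measures $\mu_t$ are locally bounded and the functions $u_t$
are locally bounded in $L^1$.

Consequently every sequence $t\to\infty$ has a subsequence along which
$\mu_t\to\mu$ vaguely and $u_t\to u$ as distributions. By \eqref{green} we have
$\Delta u=2\pi\mu\ge0$. Thus $u$ is subharmonic on $\C^*$, and
\begin{equation}\label{u:bounds}
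u(z)=0\quad\text{for }\Re z<0,\qquad u(z)\le C(\Re z)_+^2 .
\end{equation}
We must prove that $\mu=\mu_*$.

\subsection{Density of the lattice}\label{sec:density}

Put $\alpha=\pi j/2$, $\beta=\pi l$ and $s=\alpha/\beta$. Then
$w^m_{j,l}=(i\alpha,\beta)+O(1)$. So the first resonance in \eqref{location} is at
bounded distance from
\[
\frac{\beta}{a(1-b(s))}=Re^{i\theta(b(s))},\qquad R=\frac{\beta}{|a(1-b(s))|}.
\]
The points $(\alpha,\beta)$ have density $2/\pi^2$. By \eqref{curve:ids},
\[
\frac2{\pi^2}\ud\alpha\ud\beta=\frac2{\pi^2}\,\beta\ud\beta\ud s
=\frac2{\pi^2}\,|a(1-b)|^2R\ud R\ud s=\frac1{2\pi}\,R\ud R\,|\mathrm d b| .
\]
By the convergence of Riemann sums, the contribution of this family to $\mu_t$
therefore tends to the part of $\mu_*$ that comes from $\delta/2\le s\le1/(2\delta)$
in the upper quadrant. The second family gives the mirror image. Letting
$\delta\to0$, we conclude that
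\begin{equation}\label{lower}
\mu\ge\mu_* .
\end{equation}

\subsection{The potential of $\mu_*$}

For $0\le\theta\le\pi/2$ define
\[
h(\theta)=\frac12\int_\theta^{\pi/2}\sin2(\theta'-\theta)\ud\nu(\theta')\ge0 .
\]
Then $h''+4h=\nu$ on $(0,\pi/2)$ and $h(\pi/2)=h'(\pi/2)=0$. The two integrals in
\eqref{curve:ids} say precisely that
\begin{equation}\label{h0}
h(0)=\tfrac12,\qquad h'(0)=0 .
\end{equation}
Put $u_*(z)=|z|^2h(|\arg z|)$ for $\Re z\ge0$, and $u_*(z)=0$ for $\Re z<0$. This
function is $C^1$ across the imaginary axis. By \eqref{h0}, it is also $C^1$ across
the positive real axis. Hence
\begin{equation}\label{ustar}
\Delta u_*=2\pi\mu_*\ \text{ on }\C^*,\qquad u_*\ge0,\qquad
u_*(x)=\tfrac12x^2\ \text{ for }x>0 .
\end{equation}

\subsection{The maximum principle}

By \eqref{lower} and \eqref{ustar}, the function $v=u-u_*$ is subharmonic on $\C^*$.
Fix $\omega\in C_c^\infty(0,\infty)$ with $\omega\ge0$, and consider the average
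over dilations
\[
V(z)=\int_0^\infty v(\lambda z)\,\omega(\lambda)\ud\lambda .
\]
It is subharmonic, and it satisfies the bounds \eqref{u:bounds} with a new
constant $C$.

We claim that $V(x)\le0$ for $x>0$. If subharmonic functions converge as
distributions, then their integrals converge against any compactly supported
positive measure with a continuous potential \cite[Thm.~3.2.13]{Hor}. We apply this
in the open right half-plane, to a measure with a smooth density on the real axis.
With Proposition~\ref{prop:growth} we get
\[
\int_0^\infty u(\lambda x)\,\omega(\lambda)\ud\lambda
=\lim\int_0^\infty u_t(\lambda x)\,\omega(\lambda)\ud\lambda
\le\int_0^\infty\tfrac12(\lambda x)^2\,\omega(\lambda)\ud\lambda .
\]
In view of \eqref{ustar}, this is the claim.

Now let $\epsilon>0$ and consider the subharmonic function $V(z)-2\epsilon xy$ in
the first quadrant. It is at most $Cx^2-2\epsilon xy$, so it is nonpositive in the
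sector $Cx\le2\epsilon y$. The rest of the quadrant is a sector of opening strictly
less than $\pi/2$. The function is nonpositive on the boundary of that sector and
at most $C|z|^2$ inside. By the Phragm\'en--Lindel\"of principle, it is nonpositive
inside as well. Letting $\epsilon\to0$ gives $V\le0$ in the first quadrant. The
fourth quadrant is treated in the same way.

Thus $V\le0$ on $\C^*$, while $V=0$ in the left half-plane. By the strong maximum
principle, $V\equiv0$. Letting $\omega$ tend to the unit mass at $\lambda=1$, we
obtain $v=0$ and hence $\mu=\mu_*$. The limit does not depend on the subsequence,
so $\mu_t\to\mu_*$ vaguely on $\C^*$.

\subsection{Conclusion}

The measure $\mu_*$ gives no mass to rays or circles. So for $0<\epsilon<1$, the
number of zeros of $D_m$ with $\epsilon r\le|\kappa|\le r$ and
$\theta_1\le\arg\kappa\le\theta_2$ is
\[
\frac{1-\epsilon^2}{4\pi}\,\nu([\theta_1,\theta_2])\,r^2+o(r^2).
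\]
In particular there are at most $Ct^2$ zeros with $t\le|\kappa|\le2t$, for all
$t\ge1$. Summing over dyadic $t$, we see that there are at most $C\epsilon^2r^2$
zeros with $1\le|\kappa|\le\epsilon r$. We let $\epsilon\to0$ and use
Proposition~\ref{prop:det}(a). This proves \eqref{weyl:sector}, and \eqref{weyl}
follows because $\nu$ has total mass $2\ell$. \qed

\end{document}
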